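\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{EXPONENTIAL CONVERGENCE TO EQUILIBRIUM FOR THE GENERALIZED LANGEVIN EQUATION WITH A GENERAL MEMORY KERNEL}
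\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the nonlinear generalized Langevin equation reaches equilibrium exponentially fast. For a periodic or confining potential with bounded second and third derivatives, and any H\"older continuous memory kernel with positive spectral density, this happens if and only if the kernel decays exponentially. No Markovian embedding, monotonicity, convexity or smallness is assumed, and the random force may be analytic in time. We also obtain stretched exponential and polynomial rates, and a homogenization theorem for non-Markovian heat baths. The proofs rest on a non-adapted change of variables which turns the law of the trajectory into a one dimensional Gibbs measure.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the long time behaviour of the generalized Langevin equation (GLE)
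\begin{equation}\label{e:gle}
\dot q=p,\qquad \dot p=-\nabla V(q)-\int_0^t\gamma(t-s)p(s)\,ds+F(t)
\end{equation}
for a particle in $\R^d$. The force $F$ is a centred stationary Gaussian process, independent of the initial condition. It is tied to the memory kernel $\gamma$ by the fluctuation--dissipation relation
\begin{equation}\label{e:fdt}
\E\,[F(t)\otimes F(s)]=\beta^{-1}\gamma(t-s)I .
\end{equation}
These equations describe exactly a Hamiltonian particle coupled linearly to a wave field at inverse temperature $\beta$. In that model the kernel is the autocorrelation of the coupling function $\rho$,
\begin{equation}\label{e:auto}
\gamma(t)=\int_\R\rho(t+s)\rho(s)\,ds .
\end{equation}
Jak\v si\'c and Pillet \cite{JP97,JP98} proved, under a lower bound on the spectral density, that the dynamics is mixing, with equilibrium distribution
$$
\mu_\beta(dq\,dp)\propto e^{-\beta(|p|^2/2+V(q))}\,dq\,dp .
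$$
Their spectral argument gives no rate.

If the spectral density is rational, finitely many auxiliary variables turn \eqref{e:gle} into a hypoelliptic diffusion \cite{EPR99}, and exponential convergence can be proved by Markovian methods \cite{RBT02}. For finite sums of exponentials, Ottobre and Pavliotis \cite{OP11} established exponential convergence to equilibrium and a homogenization theorem; see \cite{PSV21,DN23,BDN26} for later work on such kernels. They also pointed out that nothing was known about the speed of convergence for general classes of kernels. That is the problem which we address.

The literature beyond rational spectral densities relies on other kinds of structure. Uniqueness of the stationary state for power law kernels is proved in \cite{GHMN20,HMN23}, in the presence of an additional white noise. Hamaguchi \cite{Ham26} obtains exponential ergodicity for stochastic Volterra equations with nondegenerate noise whose kernels are superpositions of decaying exponentials. Lang and Lu \cite{LL25} compare trajectories of GLEs in strongly convex potentials. Small perturbations of solvable or ergodic models are treated in \cite{Maa84,Kon11} (quantum oscillators) and in \cite{Ped20} (delay equations). The mixing theorems of \cite{KS25,GK26} concern bounded stationary noises whose conditional law given the past is regular. None of this applies to a double well potential with the kernel $e^{-t^2}$. For this kernel $F$ is real analytic, so its past determines its future, and no randomness is left with which to couple two solutions.

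Our main result is that the decay of the kernel is all that matters. If the spectral density is positive, then \emph{the convergence to $\mu_\beta$ is exponentially fast if and only if $\gamma$ decays exponentially}. The potential is periodic or confining with bounded Hessian, as in \cite{OP11}, and we ask in addition for bounded third derivatives. The same proof gives rates for more slowly decaying couplings. In a periodic potential it yields convergence of the rescaled position to a nondegenerate Brownian motion.

The proof gives up causality. Since the spectral density does not vanish, the slow part of any force can be cancelled by a shift of the noise, at the price of looking into the future. We make this shift a change of variables. In the new variables the trajectory solves a contractive fixed point equation, so it depends on them almost locally. The new variables are not independent, but their law can be computed: it is a one dimensional Gibbs measure with unbounded spins and rapidly decaying, though not small, interactions. We then show that two independent copies of this measure can be cut at a common site and exchanged.

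Several ingredients have well known ancestors. Reduction to a Gibbsian system by slaving fast modes was developed, in a causal form, for randomly forced fluids \cite{KS00,EMS01,BKL02}. The Jacobian is of the kind that appears in Ramer's theorem on anticipating transformations \cite{Ram74}. The bond representation is that of Edwards and Sokal \cite{ES88}; see Berbee \cite{Ber89} for related ideas in one dimension, and van den Berg \cite{vdB93} for the exchange of two copies.

Section~\ref{sec:results} contains the statements. The Gibbs representation is constructed in Section~\ref{sec:gibbs}. It is applied to the convergence to equilibrium in Section~\ref{sec:equil} and to homogenization in Section~\ref{sec:homog}. Appendix~\ref{app:apriori} contains two a priori facts about \eqref{e:gle}, and Appendix~\ref{app:factor} a factorization of the kernel.

\section{Statement of Main Results}\label{sec:results}

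\begin{assumption}\label{a:V}
$V\in C^3(\R^d)$ has bounded derivatives of orders two and three, and one of the following holds:
\begin{itemize}
\item[(P)] $V$ is $\Z^d$-periodic;
\item[(C)] $q\cdot\nabla V(q)\ge c_V|q|^2-C_V$ for some $c_V,C_V>0$.
\end{itemize}
\end{assumption}

Put $\Lambda=\Z^d$ in case (P) and $\Lambda=\{0\}$ in case (C). The phase space is $X=(\R^d/\Lambda)\times\R^d$, and $x(t)=(q(t),p(t))$. In case (P) we represent initial positions by points of $[0,1)^d$. We write $\E_\pi$ for the expectation when $x(0)$ has law $\pi$, and $P_t(x,\cdot)$ for the law of $x(t)$ on $X$ when $x(0)=x$. The kernels $P_t$ do not form a semigroup. If $x(0)\sim\mu_\beta$, the process is stationary on $X$ (Lemma~\ref{l:stat}).

\begin{theorem}[Exponential Convergence to Equilibrium]\label{t:exp}
Let Assumption~\ref{a:V} hold. Let $\gamma(t)=\int_\R R(\omega)\cos(\omega t)\,d\omega$ be H\"older continuous on $\R$, where $R$ is even, integrable, and bounded below by a positive constant on each bounded interval. The following are equivalent.
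\begin{itemize}
\item[(i)] There are $C,c>0$ such that $|\gamma(t)|\le Ce^{-c|t|}$ for all $t$.
\item[(ii)] There are $C,c>0$ such that
$$
\|P_t(x,\cdot)-\mu_\beta\|_{\TV}\le Ce^{-ct}\qquad\text{for all }x\in X\text{ and }t\ge|x|^2 .
$$
\item[(iii)] For all Lipschitz functions $f,g$ on $X$, the equilibrium correlation $\Cov_{\mu_\beta}\big(f(x(0)),g(x(t))\big)$ decays exponentially as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The theorem gives exponential convergence for $e^{-t^2}$, $1/\cosh t$, $e^{-t^2}\cos\omega_0t$ and the compactly supported kernel $(1-|t|)_+^2$. None of these has a rational spectral density. Positivity of $R$ cannot be dropped. If $V=0$, $R(0)=0$ and (i) holds, then the Laplace transform of the momentum autocorrelation has a pole at the origin, so (iii) fails.
\end{remark}

\begin{corollary}[Relative Entropy]\label{c:entropy}
In the setting of Theorem~\ref{t:exp} assume (i), and let $x(0)$ have law $f_0\mu_\beta$ with $f_0\in L^s(\mu_\beta)$ for some $s>1$. Then $x(t)$ has law $f_t\mu_\beta$, where $\int f_t\log f_t\,d\mu_\beta\le Ce^{-ct}$.
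\end{corollary}

The implication (i)$\Rightarrow$(ii) is a special case of a result which converts decay of the coupling function into a rate. Let $\varphi:[0,\infty)\to[0,\infty)$ be concave with $\varphi(t)\le t$. Such a function is nondecreasing and subadditive.

\begin{assumption}\label{a:rho}
The kernel is given by \eqref{e:auto} with a real $\rho\in L^2(\R)$, and
\begin{itemize}
\item[(a)] the tail $r(t)=\big(\int_{|s|\ge t}\rho(s)^2ds\big)^{1/2}$ satisfies $\int_0^\infty(1+t)^4e^{\varphi(t)}r(t)\,dt<\infty$;
\item[(b)] $\hat\rho(\omega)\ne0$ for all $\omega\in\R$.
\end{itemize}
\end{assumption}

No lower bound on $|\hat\rho|$ at infinity is required, and $\rho$ need not be supported on a half line.

\begin{theorem}[General Rates]\label{t:rates}
Under Assumptions~\ref{a:V} and~\ref{a:rho} there are $C,c>0$ such that, for bounded Lipschitz $f,g$,
\begin{align}
\big|\Cov_{\mu_\beta}\big(f(x(0)),g(x(t))\big)\big|&\le C\|f\|_{\BL}\|g\|_{\BL}\,e^{-\varphi(ct)},&&t\ge0,\label{e:cov}\\
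|P_t(x,g)-\mu_\beta(g)|&\le C\|g\|_{\BL}\,e^{-\varphi(ct)},&&t\ge|x|^2,\label{e:BL}\\
\|P_t(x,\cdot)-\mu_\beta\|_{\TV}&\le Ce^{-\varphi(ct)/2},&&t\ge|x|^2.\label{e:TV}
\end{align}
\end{theorem}

\begin{remark}
If $\rho(t)=O(e^{-c|t|^\alpha})$ with $0<\alpha\le1$, the rate is $e^{-c't^\alpha}$. If $\rho(t)=O(|t|^{-\alpha})$, the choice $\varphi(t)=n\log(1+t/n)$ gives the rate $t^{-n}$ in \eqref{e:cov} and \eqref{e:BL} for every $0<n<\alpha-11/2$. We do not claim that this exponent is optimal, and we prove no rate for nonintegrable kernels.
\end{remark}

Our last result extends the homogenization theorem of \cite{OP11} to non-Markovian baths. Here $q(t)$ is regarded as a path in $\R^d$.

\begin{theorem}[Homogenization]\label{t:homog}
Let Assumption~\ref{a:V} hold with (P), and let $x(0)\sim\mu_\beta$. Suppose either that $\gamma$ is as in Theorem~\ref{t:exp}(i), or that \eqref{e:auto} and Assumption~\ref{a:rho}(b) hold with $r(t)=O(t^{-n})$ for every $n$. Then, as $\eps\to0$, the process $\eps q(t/\eps^2)$ converges weakly in $C([0,\infty);\R^d)$ to a Brownian motion with covariance $2Dt$, where
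$$
D=\int_0^\infty\E_{\mu_\beta}[p(t)\otimes p(0)]\,dt .
$$
For every unit vector $e$,
\begin{equation}\label{e:Dbounds}
0<e\cdot De\le\frac1{\beta\bar\gamma},\qquad \bar\gamma=\int_0^\infty\gamma(t)\,dt .
\end{equation}
\end{theorem}

\subsection{Notation}

We write $\hat f(\omega)=\int f(t)e^{-i\omega t}dt$. The norm $\|f\|_{\BL}$ is the supremum of $|f|$ plus the Lipschitz constant of $f$; products of copies of $X$ carry the maximum distance. For a signed measure, $\|\nu\|_{\TV}=\sup_{|g|\le1}|\nu(g)|$. In Sections~\ref{sec:gibbs} and~\ref{sec:equil} we work on an interval $[0,T]$ with $T\ge1$. Functions on $[0,T]$ are extended by zero, and $\|\cdot\|$ is the norm of $L^2(0,T)$. The constants $C,c>0$ may change from line to line, and never depend on $T$ or on the initial law.

For $0<\eps\le1/2$ we use the weight
$$
w(t)=(1+\eps|t|)^4e^{\varphi(\eps|t|)},\qquad \|f\|_w=\int_\R w|f| .
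$$
It satisfies $1\le w(t+s)\le w(t)w(s)$, so that $\|f*g\|_w\le\|f\|_w\|g\|_w$. The same norm is used for measures. Assumption~\ref{a:rho}(a) implies $\|\rho\|_w<\infty$, hence also $\|\gamma\|_w<\infty$.

\section{The Trajectory as a Gibbs Measure}\label{sec:gibbs}

Assumptions~\ref{a:V} and~\ref{a:rho} are in force throughout this section. We realize the force as $F(t)=\int_\R\rho(t-s)\,dW(s)$, where $W$ is a two sided Brownian motion in $\R^d$ with variance $\beta^{-1}$ per unit time.

\subsection{Cancelling a force with the noise}

Let
$$
\mathsf L=\begin{pmatrix}0&I\\-I&-2I\end{pmatrix},\qquad
G(t)=1_{t\ge0}\,e^{t\mathsf L}\begin{pmatrix}0\\I\end{pmatrix}=1_{t\ge0}\,e^{-t}\begin{pmatrix}tI\\(1-t)I\end{pmatrix}.
$$
For functions $f$ and $y=(y_q,y_p)$ on $[0,T]$ put
$$
\cG f(t)=\int_0^tG(t-s)f(s)\,ds,\qquad
\cN(y)(t)=y_q(t)+2y_p(t)-\nabla V(y_q(t))-\int_0^t\gamma(t-s)y_p(s)\,ds .
$$
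Then \eqref{e:gle} reads $x=e^{t\mathsf L}x(0)+\cG(F+\cN(x))$. Moreover
\begin{equation}\label{e:Nlip}
|\cN(y)-\cN(y')|\le\mathsf n*|y-y'|,\qquad
\mathsf n=(3+\|\nabla^2V\|_\infty)\delta_0+|\gamma(t)|\,dt .
\end{equation}

Let $0<\tau\le1$, and let $k$ be a smooth real function supported in $[-R_0,R_0]$, with $R_0\ge1$. Put $t_j=j\tau$ and $e_j=\tau^{-1/2}1_{[t_j,t_{j+1})}$. The set $J$ of \emph{sites} consists of those $j\in\Z$ for which $[t_j,t_{j+1})$ meets $[-R_0,T+R_0]$. For $f:[0,T]\to\R^d$ and $\zeta\in(\R^d)^J$ define
$$
(Kf)_j=\int e_j\,(k*f),\qquad S\zeta=\sum_{j\in J}(\rho*e_j)\,\zeta_j\ \text{ on }[0,T],\qquad \cH=\cG(I-SK).
$$
We fix a constant $\delta\in(0,1/2]$, depending only on $d$, which will be specified in Lemma~\ref{l:smooth}.

\begin{lemma}\label{l:approx}
There are $k,\tau,\eps$ and a function $h\ge0$ on $\R$, all independent of $T$, such that the kernel of $\cH$ satisfies $|\cH(t,s)|\le h(t-s)$, and
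\begin{equation}\label{e:small}
\sup wh<\infty,\qquad \|h\|_w\|\mathsf n\|_w\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=a^{-1}1_{[0,a]}$. The kernel of $SK$ is $\int\rho(t-t')\bar k(t',s)\,dt'$, where $\bar k(t',s)$ is the mean of $k(\cdot-s)$ over the grid interval containing $t'$. It therefore differs from $\psi(t-s)$ by at most $h_0(t-s)$, where
$$
h_0=|\rho*k-\psi|+\tau\|k'\|_\infty\,|\rho|*1_{[-R_0-1,R_0+1]} .
$$
Both $G$ and $\psi$ vanish on the negative axis, so $\int_0^TG(t-t')\psi(t'-s)\,dt'=(G*\psi)(t-s)$ for $s,t\in[0,T]$. Hence we may take
$$
h=|G-G*\psi|+|G|*h_0 .
$$
Choose $a$ so that $\|G-G*\psi\|_{L^1}$ is small. Wiener's Tauberian theorem \cite[Ch.~9]{Rud91} states that the translates of a function in $L^1(\R)$ span a dense subspace if its Fourier transform has no zeros. By Assumption~\ref{a:rho}(b) we can thus choose $k$ so that $\|\rho*k-\psi\|_{L^1}$ is small. Then choose $\tau$ small. In this way we achieve $\|h\|_{L^1}\,\mathsf n(\R)\le\delta/2$.

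For $\eps=1/2$ the functions $w|G|$ and $w|G*\psi|$ are bounded and integrable, and $\|h_0\|_w<\infty$. So $wh$ is bounded and integrable. Finally $w\downarrow1$ as $\eps\downarrow0$, and \eqref{e:small} follows for small $\eps$ by dominated convergence.
\end{proof}

From now on $k,\tau,\eps$ are fixed. Note that $|J|\le CT$ and $\sum_{j\in\Z}1/w(t_j)<\infty$.

\subsection{The spins}

We attach three random variables to each site.

\medskip\noindent\emph{Kicks.} In the periodic case the position must be brought back near the origin from time to time. Let $N=\lfloor T/\tau\rfloor$ and
$$
u(q)=|q|^2+\log\sum_{n\in\Lambda}e^{-|q+n|^2}.
$$
Then $|\nabla u(q)|\le C(1+|q|)$, and $u=0$ in case (C). Given $x(0)$ and $W$, choose $n_1,\dots,n_N\in\Lambda$ independently, with $n_j=n$ having probability $e^{-u(q(t_j)+n)}$. Put $n_0=0$ and
$$
y(t)=(q(t)+n_j,\,p(t))\qquad\text{for }t\in[t_j,t_{j+1})\cap[0,T].
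$$
Thus $y=x$ as a path in $X$. Let $\kappa_0=x(0)$, let $\kappa_j=(n_j-n_{j-1},0)$ for $1\le j\le N$, and let $\kappa_j=0$ at the other sites. Since $V$ is $\Lambda$-periodic,
\begin{equation}\label{e:kicked}
y(t)=\sum_{j=0}^N1_{t\ge t_j}e^{(t-t_j)\mathsf L}\kappa_j+\cG\big(F+\cN(y)\big)(t).
\end{equation}
This Volterra equation has a unique bounded solution for arbitrary $\kappa$ and arbitrary $F\in L^1(0,T)$.

\medskip\noindent\emph{Noise.} Partition $\R$ into the intervals $Q_j=[t_j,t_{j+1})$, $j\in J$, with the first and the last extended to half lines. Put
$$
\zeta_j=\int e_j\,dW,\qquad \chi_j(t)=\int_{Q_j}\rho(t-s)\,dW(s)-(\rho*e_j)(t)\,\zeta_j .
$$
All these Gaussian variables are independent, and $F=S\zeta+\sum_j\chi_j$ on $[0,T]$. We regard $\chi_j$ as an element of $L^1(0,T)$ with the norm $|\chi_j|_j=\int_0^Tw(t-t_j)|\chi_j(t)|\,dt$. For $t\in[0,T]$ we have $\E|\chi_j(t)|^2\le C\,r((|t-t_j|-1)_+)^2$. By Minkowski's inequality and Assumption~\ref{a:rho}(a), the $L^n(\PP)$ norm of $|\chi_j|_j$ is at most $C\sqrt n$. Hence
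\begin{equation}\label{e:chi}
\E\exp\big(c|\chi_j|_j^2\big)\le2 .
\end{equation}

\medskip\noindent\emph{The change of variables.} Define
\begin{equation}\label{e:eta}
\eta=\zeta+K\cN(y).
\end{equation}
The \emph{spin} at site $j$ is $\sigma_j=(\eta_j,\chi_j,\kappa_j)$. We put
$$
|\sigma_j|=|\eta_j|+|\chi_j|_j+|\kappa_j|,\qquad M_j=1+|\sigma_j|^2 .
$$
Substituting \eqref{e:eta} in \eqref{e:kicked} gives
\begin{equation}\label{e:fixed}
y=\sum_{j\in J}a_j+\cH\cN(y),\qquad
a_j(t)=1_{t\ge t_j}e^{(t-t_j)\mathsf L}\kappa_j+\cG\big((\rho*e_j)\eta_j+\chi_j\big)(t).
\end{equation}
In the next two lemmas $\sigma$ is an arbitrary deterministic configuration of spins.

\begin{lemma}\label{l:local}
Equation \eqref{e:fixed} has a unique bounded solution $y=Y(\sigma)$. Put $Z(\sigma)=\eta-K\cN(Y(\sigma))$. Then $|Y(0)(t)|+|Z_j(0)|\le C$. If $\sigma$ and $\sigma'$ differ only at the site $i$, then
\begin{equation}\label{e:local}
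|Y(\sigma)(t)-Y(\sigma')(t)|\le\frac{C|\sigma_i-\sigma_i'|}{w(t-t_i)},\qquad
|Z_j(\sigma)-Z_j(\sigma')|\le\frac{C|\sigma_i-\sigma_i'|}{w(t_j-t_i)} .
\end{equation}
For fixed $(\chi,\kappa)$, the map $\eta\mapsto Z(\sigma)$ is the inverse of the map $\zeta\mapsto\eta$ defined by \eqref{e:kicked} and \eqref{e:eta}.
\end{lemma}

\begin{proof}
Let $m=h*\mathsf n$, so that $\|m\|_w\le\delta$. By \eqref{e:Nlip},
$$
|\cH\cN(y)-\cH\cN(y')|\le m*|y-y'| .
$$
Thus $\cH\cN$ is a $\delta$-contraction in the supremum norm, and also in the norm $\sup_tw(t-t_i)|y(t)|$. In the latter norm the linear map $\sigma_i\mapsto a_i$ is bounded by $C$, because $\|\rho\|_w<\infty$ and $w(t)|e^{t\mathsf L}|$ is bounded for $t\ge0$. This proves the assertions about $Y$. Those about $Z$ follow from \eqref{e:Nlip}, since $|(Kf)_j|\le C\sup_{|t-t_j|\le R_0+1}|f(t)|$. Finally, if $y,\zeta,\eta$ are related by \eqref{e:eta}, then \eqref{e:kicked} and \eqref{e:fixed} are the same equation. Each has a unique solution, so the two maps are inverse to each other.
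\end{proof}

The map $\cN$ is $C^2$ on bounded functions, so $Y$ and $Z$ are $C^2$ in $\eta$. With $y=Y(\sigma)$, let $\cN'$ be the derivative of $\cN$ at $y$, and put
$$
A=\cG\cN',\qquad B=\cH\cN' .
$$
Both operators have bounded kernels, and $|B(t,s)|\le m(t-s)$. So $B$ has norm at most $\delta$ on $L^2$ and on bounded functions. Differentiating \eqref{e:fixed} gives
\begin{equation}\label{e:dY}
\partial_\eta Y=(I-B)^{-1}\cG S .
\end{equation}
The next lemma is the place where the causality of the original equation enters.

\begin{lemma}\label{l:jac}
We have $\det\partial_\eta Z=\exp\big(C_T+\int_0^T\ell(t,\sigma)\,dt\big)$, where $C_T$ does not depend on $\sigma$. If $\sigma$ and $\sigma'$ differ only at the site $i$, then
\begin{equation}\label{e:elllocal}
|\ell(t,\sigma)-\ell(t,\sigma')|\le\frac{C|\sigma_i-\sigma_i'|}{w(t-t_i)} .
\end{equation}
\end{lemma}

\begin{proof}
We use the elementary properties of traces and Fredholm determinants on $L^2(0,T;\R^{2d})$; see \cite[Ch.~3]{Sim05}. By \eqref{e:dY}, $\partial_\eta Z=I-K\cN'(I-B)^{-1}\cG S$. The operator $A-B=\cG SK\cN'$ has finite rank, and the identity $\det(I-PQ)=\det(I-QP)$ gives
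$$
\det\partial_\eta Z=\det\big(I-(I-B)^{-1}(A-B)\big)=\mathcal D(1),\qquad
\mathcal D(z)=\det\big((I-zB)^{-1}(I-zA)\big).
$$
The kernel of $A$ vanishes for $s>t$. Hence $A$ has spectral radius zero and $\tr A^n=0$ for $n\ge2$. For $0\le z\le1$ it follows that $\mathcal D(z)\neq0$ and
$$
\frac{\mathcal D'(z)}{\mathcal D(z)}=\tr\big[B(I-zB)^{-1}-A(I-zA)^{-1}\big]=\tr(B-A)+\sum_{n\ge2}z^{n-1}\tr B^n .
$$
The operator $\cN'$ depends on $\sigma$ only through multiplication by $-\nabla^2V(y_q(t))$. The kernel of $\cG SK=\cG-\cH$ is continuous and bounded uniformly in $T$. Therefore
$$
\tr(B-A)=C_T+\int_0^Tc_T(t)\,\Delta V(y_q(t))\,dt,
$$
where $c_T$ does not depend on $\sigma$ and $|c_T|\le C$. Integrating in $z$, we obtain the formula with
$$
\ell(t,\sigma)=c_T(t)\,\Delta V(y_q(t))+\sum_{n\ge2}\frac1n\tr\int_{[0,T]^{n-1}}B(t,s_1)B(s_1,s_2)\cdots B(s_{n-1},t)\,ds .
$$

The first term satisfies \eqref{e:elllocal} by \eqref{e:local}, because $\nabla^2V$ is Lipschitz. For the same reason, the kernels associated with $\sigma$ and $\sigma'$ satisfy
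$$
|B(s,s')-B'(s,s')|\le C\,h(s-s')\frac{|\sigma_i-\sigma_i'|}{w(s'-t_i)} .
$$
In the $n$-th integral replace the factors $B$ by $B'$ one at a time. In each of the $n$ resulting terms use $1/w(s'-t_i)\le w(t-s')/w(t-t_i)$, and bound $w(t-s')$ by the product $w(t-s_1)w(s_1-s_2)\cdots w(s_{n-1}-t)$. Each term is then at most
$$
\frac{C|\sigma_i-\sigma_i'|}{w(t-t_i)}\,\big[(wh)*(wm)^{*(n-1)}\big](0)\le\frac{C|\sigma_i-\sigma_i'|}{w(t-t_i)}\,\delta^{n-1}\sup wh .
$$
Summing over $n$ proves \eqref{e:elllocal}.
\end{proof}

\subsection{The law of the spins}

Let $\pi$ be the law of $x(0)$. Let $\mathsf r_j$ be the product of Lebesgue measure in $\eta_j$, the law of $\chi_j$, and a measure in $\kappa_j$. The last factor is $\pi$ for $j=0$, counting measure on $\Lambda\times\{0\}$ for $1\le j\le N$, and $\delta_0$ otherwise.

\begin{prop}\label{p:gibbs}
The law of $\sigma$ is proportional to $e^{-U(\sigma)}\prod_j\mathsf r_j(d\sigma_j)$, where $U=\sum_{j\in J}U_j$ and
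\begin{equation}\label{e:Uj}
U_j=\frac\beta2|Z_j|^2+1_{1\le j\le N}\,u(Y_q(t_j))-\int_{[t_j,t_{j+1})\cap[0,T]}\ell(t,\cdot)\,dt .
\end{equation}
These functions do not depend on $\pi$. If $\sigma$ and $\sigma'$ differ only at the site $i$, then
\begin{equation}\label{e:Ulocal}
|U_j(\sigma)-U_j(\sigma')|\le\frac{C|\sigma_i-\sigma_i'|}{w(t_j-t_i)}\Big(1+\sum_{l\in J}\frac{|\sigma_l|+|\sigma_l'|}{w(t_l-t_j)}\Big).
\end{equation}
\end{prop}

\begin{proof}
By construction, $(\zeta,\chi,\kappa)$ has a density with respect to $\prod_j\mathsf r_j$ which is proportional to
$$
e^{-\beta|\zeta|^2/2}\prod_{j=1}^Ne^{-u(y_q(t_j))},
$$
where $y$ is the solution of \eqref{e:kicked}. For fixed $(\chi,\kappa)$, the map $\eta\mapsto Z(\sigma)$ is a diffeomorphism by Lemmas~\ref{l:local} and~\ref{l:jac}. Changing variables gives \eqref{e:Uj}. Switching on the spins one at a time in \eqref{e:local} shows that $|Z_j|$ and $|Y(t_j)|$ are at most $C(1+\sum_l|\sigma_l|/w(t_l-t_j))$. Now \eqref{e:Ulocal} follows from \eqref{e:local} and \eqref{e:elllocal}.
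\end{proof}

Moment bounds for an unbounded spin system are usually delicate. Here they can be read off from the original variables. We call $\pi$ \emph{admissible} if $\pi=\mu_\beta$, or if $\pi=\delta_x$ with $|x|^2\le T$.

\begin{lemma}\label{l:moments}
If $\pi$ is admissible, then $\E_\pi\exp\big(c\sum_jM_j\big)\le e^{CT}$. In particular $\E_\pi\sum_jM_j\le CT$.
\end{lemma}

\begin{proof}
By \eqref{e:eta} and Bessel's inequality, $|\eta|^2\le2|\zeta|^2+C(T+\|y\|^2)$. In case (C) we have $y=x$ and $\kappa_j=0$ for $j\ne0$, and we put $\Xi=0$. In case (P) put $\Xi=\sum_{j=1}^N|y_q(t_j)|^2$. Since $\dot y_q=p$ between the kicks, in this case
$$
\|y\|^2+\sum_j|\kappa_j|^2\le C\big(|x(0)|^2+\|p\|^2+\Xi\big).
$$
In both cases the energy estimate of Lemma~\ref{l:energy} gives
$$
\sum_jM_j\le C\Big(T+|x(0)|^2+|\zeta|^2+\sum_j|\chi_j|_j^2+\|F\|^2+\Xi\Big).
$$
By H\"older's inequality it suffices to prove the exponential bound for each random term on the right. It is clear for $|x(0)|^2$ and $|\zeta|^2$, and for the $\chi_j$ it follows from \eqref{e:chi} and independence. The covariance operator of $F$ on $L^2(0,T)$ has norm at most $\beta^{-1}\|\gamma\|_{L^1}$ and trace $d\beta^{-1}\gamma(0)T$, which gives the bound for $\|F\|^2$. Finally, in case (P) and given the trajectory, the $y_q(t_j)$ are independent and $e^{|y_q(t_j)|^2/2}$ has conditional mean at most $C$.
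\end{proof}

\section{Convergence to Equilibrium}\label{sec:equil}

\subsection{A bond representation}

For $j\in J$ and $n\ge0$ let $I_{j,n}=\{l\in J:|l-j|\le n\}$. Let $\sigma^{j,n}$ be the configuration equal to $\sigma$ on $I_{j,n}$ and to zero elsewhere, and let $\sigma^{j,-1}=0$. The function
$$
\Phi_{j,n}(\sigma)=U_j(\sigma^{j,n})-U_j(\sigma^{j,n-1})
$$
depends only on the spins in $I_{j,n}$. Up to a constant, $U$ is the sum of the $\Phi_{j,n}$ over $j\in J$ and $0\le n\le|J|$. Apply \eqref{e:Ulocal} at the sites $j\pm n$, and use $2|\sigma_i||\sigma_l|\le M_i+M_l$. This gives a constant $C_0$ such that
\begin{equation}\label{e:Psi}
|\Phi_{j,n}|\le\Psi_{j,n}:=\frac{C_0}{w(n\tau)}\sum_{l\in I_{j,n}}M_l .
\end{equation}

A \emph{bond} is a pair $b=(j,n)$ with $j\in J$ and $1\le n\le|J|$. It \emph{covers} the sites of $I_b=I_{j,n}$, of which there are at most $3n$. Put
$$
\lambda_b=\Psi_b-\Phi_b\in[0,2\Psi_b],\qquad \bar\varphi(n)=\varphi(\eps\tau n).
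$$
Since $w(n\tau)\ge cn^4e^{\bar\varphi(n)}$,
\begin{equation}\label{e:intensity}
\sum_{j\in J}\lambda_{j,n}\le Cn^{-3}e^{-\bar\varphi(n)}\sum_{l\in J}M_l .
\end{equation}
The point of adding $\Psi_b$ is that it is a sum of one site terms: $\sum_b\Psi_b=\sum_jc_jM_j$ with constants $0\le c_j\le C$. Let
\begin{equation}\label{e:onesite}
\mathsf p_j(d\sigma_j)=e^{-\Phi_{j,0}-c_jM_j}\,\mathsf r_j(d\sigma_j).
\end{equation}
Then the law of $\sigma$ is proportional to $\prod_be^{\lambda_b}\prod_j\mathsf p_j$.

Given $\sigma$, declare the bonds open independently, $b$ with probability $1-e^{-\lambda_b}$. Let $\cO$ be the set of open bonds. The joint law of $(\sigma,\cO)$ is proportional to
\begin{equation}\label{e:joint}
\prod_{b\in\cO}\big(e^{\lambda_b(\sigma)}-1\big)\prod_{j\in J}\mathsf p_j(d\sigma_j).
\end{equation}
Only $\mathsf p_0$ depends on the initial law. A site is \emph{free} if no open bond covers it.

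\begin{lemma}\label{l:perc}
Let $(\sigma,\cO)$ and $(\sigma',\cO')$ be independent copies, with possibly different admissible initial laws. Let $\cW\subset J$ have $N_0\ge c_0T$ elements. The probability that no site of $\cW$ is free in both copies is at most $Ce^{-\varphi(cT)}$, where $C,c$ depend on $c_0$.
\end{lemma}

\begin{proof}
We may assume that $T$ is large. By Lemma~\ref{l:moments}, outside an event of probability $e^{-T}$ we have $\sum_l(M_l+M_l')\le CT$. Fix such spins. The bonds belong to $\cO\cup\cO'$ independently, with probabilities $1-e^{-\bar\lambda_b}$, where $\bar\lambda_b=\lambda_b(\sigma)+\lambda_b(\sigma')$. By \eqref{e:intensity} there is a constant $C_1\ge1$ with
$$
\sum_j\bar\lambda_{j,n}\le C_1N_0\,n^{-3}e^{-\bar\varphi(n)} .
$$
Put $L=N_0/24$ and $n_0=\lceil24C_1\rceil$. We treat three classes of bonds.

\emph{Bonds with $n>L$.} The probability that one of them is open is at most $C_1N_0e^{-\bar\varphi(L)}\sum_{n>L}n^{-3}\le Ce^{-\bar\varphi(L)}$.

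\emph{Bonds with $n_0<n\le L$.} Let $\Sigma$ be the sum of $3n$ over the open bonds of this class, and let $z=\bar\varphi(L)/(3L)$. By concavity $3zn\le\bar\varphi(n)$, so $e^{3zn}-1\le3zne^{\bar\varphi(n)}$. Hence
$$
\E e^{z\Sigma}\le\exp\Big(\sum_{n_0<n\le L}\sum_j\bar\lambda_{j,n}(e^{3zn}-1)\Big)\le\exp\Big(3C_1zN_0\sum_{n>n_0}n^{-2}\Big)\le e^{zN_0/8}.
$$
So $\Sigma\le N_0/4$, except with probability $e^{-zN_0/8}=e^{-\bar\varphi(L)}$.

\emph{Bonds with $n\le n_0$.} Condition on the longer bonds, and suppose that the open ones cover at most $N_0/4$ sites. We have
$$
\sum_i\sum_{b:\,i\in I_b}\bar\lambda_b\le3C_1N_0\sum_nn^{-2}\le6C_1N_0 .
$$
Thus at least $N_0/2$ sites $i\in\cW$ are not covered by longer open bonds and satisfy $\sum_{b:\,i\in I_b}\bar\lambda_b\le24C_1$. Among them choose at least $N_0/(4n_0+2)$ sites at mutual distances larger than $2n_0$. No bond of the present class covers two of these sites. They therefore remain uncovered independently, each with probability at least $e^{-24C_1}$. The probability that all of them are covered is at most $e^{-cN_0}$.

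Adding the exceptional probabilities and using $\varphi(t)\le t$ proves the lemma.
\end{proof}

\begin{prop}[Decoupling]\label{p:decouple}
Let $0<\theta\le1$. There are $C,c>0$ with the following property. Let $T\ge1$ and $0\le s\le(1-\theta)T$. Let $f$ be a bounded Lipschitz function of the values of $x\in X$ at finitely many times in $[0,s]$, and let $g$ be such a function for times in $[s+\theta T,T]$. Then, for admissible $\pi$,
$$
\big|\E_\pi[fg]-\E_\pi[f]\,\E_{\mu_\beta}[g]\big|\le C\|f\|_{\BL}\|g\|_{\BL}\,e^{-\varphi(cT)} .
$$
\end{prop}

\begin{proof}
We may assume that $T$ is large and that both norms equal one. Lifting $f$ and $g$ periodically, we have $f=f(Y(\sigma))$ and $g=g(Y(\sigma))$. Let
$$
\cW=\{j:\ s+\theta T/3<t_j<s+2\theta T/3\}.
$$
Define $\tilde f(\sigma)$ from $f(Y(\sigma))$ by setting to zero all spins except those to the left of $\cW$. Define $\tilde g(\sigma)$ in the same way, keeping only the spins to the right of $\cW$. By \eqref{e:local} and Lemma~\ref{l:moments}, for either initial law,
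$$
\E|f-\tilde f|+\E|g-\tilde g|\le\frac{CT}{w(\theta T/3)}\le Ce^{-\varphi(cT)} .
$$
It remains to bound $\E\big[\tilde f(\sigma)(\tilde g(\sigma)-\tilde g(\sigma'))\big]$, where $(\sigma,\cO)$ and $(\sigma',\cO')$ are independent, with initial laws $\pi$ and $\mu_\beta$.

For $i\in\cW$ let $\Omega_i$ be the event that $i$ is the leftmost site of $\cW$ which is free in both copies. On $\Omega_i$ every open bond lies entirely on one side of $i$. Exchange, between the two copies, all spins and all open bonds to the right of $i$. This is an involution of $\Omega_i$. It preserves the product of the two measures \eqref{e:joint}, because $\lambda_b$ depends only on the spins in $I_b$, and the measures $\mathsf p_j$ with $j>i>0$ are the same in both copies. It leaves $\tilde f(\sigma)$ unchanged and reverses the sign of $\tilde g(\sigma)-\tilde g(\sigma')$. So $\Omega_i$ contributes zero to the expectation. The complement of $\bigcup_i\Omega_i$ is controlled by Lemma~\ref{l:perc}.
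\end{proof}

\subsection{Proof of Theorem \ref{t:rates}}

We first show that the law of $x(T)$ is regular, uniformly in $T$.

\begin{lemma}\label{l:smooth}
If $\delta$ is small enough, depending only on $d$, then $|\E_\pi\nabla g(x(T))|\le C\|g\|_\infty$ for all admissible $\pi$ and all $g\in C^1_b(X)$.
\end{lemma}

\begin{proof}
The functions $te^{-t}$ and $(1-t)e^{-t}$ are linearly independent. So there is a linear map $v\mapsto f_v$ from $\R^{2d}$ to functions supported in $[T-1,T]$, such that $\cG f_v(T)=v$ and $\|f_v\|_\infty\le C_*|v|$, where $C_*$ depends only on $d$. Let $\partial_v$ be the derivative with respect to $\eta$ in the direction $Kf_v$. By \eqref{e:dY},
$$
\partial_vY=(I-B)^{-1}(\cG f_v-\cH f_v).
$$
Both $B$ and $\cH$ have norm at most $\delta$ on bounded functions. Hence
$$
|\partial_vY(T)-v|\le2\delta\,C_*(1+\|G\|_{L^1})\,|v| .
$$
We choose $\delta\le1/2$ so that the right side is at most $|v|/2$. Then the matrix $\Gamma(\sigma):v\mapsto\partial_vY(T)$ satisfies $|\Gamma^{-1}|\le2$. Its derivatives $\partial_{v'}\Gamma$ are bounded by $C|v'|$, because
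$$
\partial_{v'}\partial_vY=(I-B)^{-1}\cH\,\cN''(y)[\partial_vY,\partial_{v'}Y].
$$

The vector $Kf_v$ has entries bounded by $C|v|$, which vanish unless $|t_j-T|\le R_0+2$. By \eqref{e:local}, \eqref{e:elllocal} and \eqref{e:Uj},
$$
|\partial_vU|\le C|v|\sum_j\frac{1+|\zeta_j|+1_{1\le j\le N}|\nabla u(y_q(t_j))|}{w(t_j-T)} .
$$
Each numerator has expectation at most $C$, so $\E|\partial_vU|\le C|v|$. Let $v_1,\dots,v_{2d}$ be the standard basis and let $e$ be a unit vector. Then $e\cdot\nabla g(Y(T))=\sum_i(\Gamma^{-1}e)_i\,\partial_{v_i}[g(Y(T))]$. Integration by parts in $\eta$ gives
$$
\E\big[e\cdot\nabla g(x(T))\big]=\sum_i\E\Big[g(x(T))\big((\Gamma^{-1}e)_i\,\partial_{v_i}U-\partial_{v_i}(\Gamma^{-1}e)_i\big)\Big],
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rates}]
We may assume $t=T\ge1$. Estimates \eqref{e:cov} and \eqref{e:BL} are Proposition~\ref{p:decouple} with $s=0$ and $\theta=1$, taking $\pi=\mu_\beta$ for the first, and $\pi=\delta_x$, $f=1$ for the second.

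For \eqref{e:TV}, let $g\in C_b^1(X)$ with $|g|\le1$, and let $g_a$ be a mollification of $g$ at scale $a\le1$. Applying Lemma~\ref{l:smooth} to the translates of $g$ gives $|\E_\pi(g-g_a)(x(T))|\le Ca$, both for $\pi=\delta_x$ and for $\pi=\mu_\beta$. Since $\|g_a\|_{\BL}\le C/a$, estimate \eqref{e:BL} yields
$$
|P_T(x,g)-\mu_\beta(g)|\le Ca+Ca^{-1}e^{-\varphi(cT)} .
$$
Take $a=e^{-\varphi(cT)/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exp}}

\begin{proof}
(i)$\Rightarrow$(ii). By Lemma~\ref{l:factor}, Assumption~\ref{a:rho} holds with $\varphi(t)=at$ for some $a>0$. Apply \eqref{e:TV}.

(ii)$\Rightarrow$(iii). In equilibrium, the total variation distance between the law of $(x(0),x(t))$ and $\mu_\beta\otimes\mu_\beta$ is at most $Ce^{-ct}+2\mu_\beta(|x|^2>t)$. This decays exponentially. Lipschitz functions have finite fourth moments under $\mu_\beta$, so (iii) follows from the Cauchy--Schwarz inequality.

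(iii)$\Rightarrow$(i). We use the following fact.
\begin{itemize}
\item[$(*)$] If $f$ decays exponentially and $\dot f$ is H\"older continuous on $[0,\infty)$, then $\dot f$ decays exponentially.
\end{itemize}
Indeed $|\dot f(t)|\le a^{-1}|f(t+a)-f(t)|+Ca^\alpha$, and we may take $a=e^{-ct}$ with $c$ small.

By (iii), the equilibrium correlations $\mathcal C(t)=\E[p(t)\cdot p(0)]$ and $\mathcal B(t)=\E[\nabla V(q(t))\cdot p(0)]$ decay exponentially. Since $F$ is independent of $p(0)$,
$$
\dot{\mathcal C}(t)=-\mathcal B(t)-\int_0^t\gamma(t-s)\,\mathcal C(s)\,ds,\qquad \mathcal C(0)=d/\beta .
$$
The function $\mathcal B$ is Lipschitz by stationarity, and the integral is H\"older continuous. By $(*)$, $\dot{\mathcal C}$ decays exponentially. Denoting Laplace transforms by a tilde, we have for $\operatorname{Re}z>0$
\begin{equation}\label{e:laplace}
\frac{\tilde\gamma(z)}{z+1}=-\frac{\tilde{\mathcal B}(z)+\tilde{\dot{\mathcal C}}(z)}{d/\beta+\tilde{\mathcal C}(z)+\tilde{\dot{\mathcal C}}(z)} .
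\end{equation}
For small $a>0$, the numerator and the denominator are holomorphic near the half plane $\operatorname{Re}z\ge-a$. The numerator belongs to the Hardy space $H^2$ of this half plane, and the denominator tends to $d/\beta$ as $|z|\to\infty$ in it. So the quotient has finitely many poles there. None lies in $\operatorname{Re}z>0$. None lies on the imaginary axis either: $\gamma(t)\to0$ by the Riemann--Lebesgue lemma, so $s\tilde\gamma(s+i\omega)\to0$ as $s\downarrow0$. After decreasing $a$, the quotient therefore belongs to $H^2$ of the half plane.

The left side of \eqref{e:laplace} is the transform of $v(t)=\int_0^te^{s-t}\gamma(s)\,ds$. By the Paley--Wiener theorem, $e^{at}v\in L^2(0,\infty)$. Both $v$ and $\dot v=\gamma-v$ are H\"older continuous. Applying $(*)$ first to $\int_t^\infty v$ and then to $v$, we find that $v$ and $\dot v$ decay exponentially. Hence so does $\gamma=v+\dot v$.
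\end{proof}

\begin{proof}[Proof of Corollary \ref{c:entropy}]
By stationarity, $f_t(x(t))=\E_{\mu_\beta}[f_0(x(0))\,|\,x(t)]$, so $\|f_t\|_{L^s}\le\|f_0\|_{L^s}$. By (ii) and H\"older's inequality,
$$
\|f_t-1\|_{L^1}\le Ce^{-ct}+2\int_{|x|^2>t}f_0\,d\mu_\beta
$$
decays exponentially. By interpolation so does $\|f_t-1\|_{L^{s'}}$, for $1<s'<s$. Finally, Jensen's inequality gives $\int f_t\log f_t\,d\mu_\beta\le\frac{s'}{s'-1}\log\|f_t\|_{L^{s'}}$.
\end{proof}

\section{The Homogenization Theorem}\label{sec:homog}

In this section $x(0)\sim\mu_\beta$. Under either hypothesis of Theorem~\ref{t:homog}, Assumption~\ref{a:rho} holds with $\varphi(t)=n\log(1+t/n)$ for every $n$; in the first case this follows from Lemma~\ref{l:factor}. So the error in Proposition~\ref{p:decouple} decays faster than any power of $T$.

\begin{proof}[Proof of Theorem \ref{t:homog}]
\emph{Convergence.} We use the method of cumulants. Fix $n\ge2$ and consider components $p_{i_1}(s_1),\dots,p_{i_n}(s_n)$, with $0=s_1\le\dots\le s_n=T$ and $T\ge1$. Two consecutive times are at least $T/(n-1)$ apart. Each variable is Gaussian, so truncating all of them at $\pm T$ changes their mixed moments by $O(e^{-cT^2})$. Products of the truncated variables have $\BL$ norm at most $CT^n$. By Proposition~\ref{p:decouple}, the moment of every subfamily factorizes across the gap, up to an error which decays faster than any power of $T$. The joint cumulant is a polynomial in these bounded moments, and it vanishes when they factorize. Hence it also decays faster than any power.

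By stationarity, the $n$-th cumulants of $p$ are therefore integrable in $n-1$ of their time variables. So the $n$-th joint cumulants of $\eps\int_0^{t/\eps^2}p$ at fixed times are $O(\eps^{n-2})$. The covariance at times $s$ and $t$ converges to $2D\min(s,t)$; here we use that $\E[p(t)\otimes p(0)]$ is symmetric, by the reversibility in Lemma~\ref{l:stat}. This proves convergence of the finite dimensional distributions. The bounds on the second and fourth cumulants also give $\E|q(t)-q(s)|^4\le C(t-s)^2$, and tightness follows from Kolmogorov's criterion.

\emph{Upper bound.} We use a time reversal argument familiar from reversible Markov processes \cite{DFGW89}. The function $t\mapsto\int_t^\infty\gamma$ is integrable and $\bar\gamma=|\hat\rho(0)|^2/2>0$. Integrating \eqref{e:gle} gives
$$
\bar\gamma\,\big(q(T)-q(0)\big)+\int_0^T\nabla V(q(t))\,dt=\int_0^TF(t)\,dt+O(1)\qquad\text{in }L^2(\PP).
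$$
The first term on the left is odd under time reversal and the second is even, so they are orthogonal. Since $\E(\int_0^Te\cdot F)^2=2\beta^{-1}\bar\gamma T+o(T)$, we obtain $2\bar\gamma^2\,e\cdot De\le2\beta^{-1}\bar\gamma$.

\emph{Positivity.} Take $T=t_N$. Then $q(T)-q(0)=y_q(T)-q(0)-n_N$, and $y_q(T)-q(0)$ is bounded in $L^2(\PP)$. So it is enough to prove that $\Var(e\cdot n_N)\ge cN$. We identify $\kappa_j$, $1\le j\le N$, with a point of $\Z^d$, so that $n_N=\sum_{j=1}^N\kappa_j$.

Condition on $\cO$, on $\eta$, $\chi$ and $\kappa_0$, and on the kicks at the sites which are not free. By \eqref{e:joint} the remaining kicks are independent, and the law $P_j$ of $\kappa_j$ has weights $e^{-\Phi_{j,0}-c_jM_j}$. Let $e_0$ be a coordinate vector with $|e\cdot e_0|^2\ge1/d$. By \eqref{e:Psi} the exponent is bounded in modulus by $CM_j$, and a shift of $\kappa_j$ by $e_0$ multiplies $M_j$ by at most $3$. Hence $P_j(\kappa+e_0)\ge e^{-CM_j}P_j(\kappa)$, where $M_j$ is evaluated at $\kappa$. For every real $a$ we have $a^2+(a+e\cdot e_0)^2\ge1/(2d)$. Consequently
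$$
2\Var_{P_j}(e\cdot\kappa_j)\ge\frac1{2d}\sum_{\kappa}\min\{P_j(\kappa),P_j(\kappa+e_0)\}\ge\frac1{2d}\,\E_{P_j}e^{-CM_j}.
$$
The variance of $e\cdot n_N$ is at least the mean of its conditional variance. Given $\sigma$, the site $j$ is free with probability $\exp(-\sum_{b:\,j\in I_b}\lambda_b)$. Therefore
$$
\Var(e\cdot n_N)\ge\frac1{4d}\sum_{j=1}^N\E\exp\Big(-CM_j-\sum_{b:\,j\in I_b}\lambda_b\Big).
$$
By \eqref{e:intensity} and Lemma~\ref{l:moments}, the expectations of the $N$ exponents add up to at least $-CN$. Jensen's inequality now gives $\Var(e\cdot n_N)\ge cN$.
\end{proof}

\appendix

\section{Stationarity and an Energy Estimate}\label{app:apriori}

The first lemma is classical, and we recall its proof.

\begin{lemma}\label{l:stat}
Let $\gamma$ be real, continuous and positive definite, let Assumption~\ref{a:V} hold, and let $x(0)\sim\mu_\beta$. Then $x$ is stationary on $X$, and $(q(T-t),-p(T-t))_{0\le t\le T}$ has the same law as $(x(t))_{0\le t\le T}$.
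\end{lemma}

\begin{proof}
Suppose first that $\gamma(t)=\sum_{l=1}^nc_l^2\cos\omega_lt$, and consider
$$
\dot q=p,\quad \dot p=-\nabla V(q)+\sum_lc_lu_l,\quad \dot u_l=-c_lp-\omega_lv_l,\quad \dot v_l=\omega_lu_l .
$$
This flow preserves volume and the energy $V+\frac12|p|^2+\frac12\sum_l(|u_l|^2+|v_l|^2)$. It is reversed by $(q,p,u,v)\mapsto(q,-p,u,-v)$. Start it from its Gibbs measure and solve for $u_l$ and $v_l$. This gives \eqref{e:gle} and \eqref{e:fdt}, and proves the lemma for such kernels.

By Bochner's theorem, a general $\gamma$ is a locally uniform limit of such kernels $\gamma_n$. The corresponding Gaussian processes $\int_0^tF_n$ are tight, and they converge in law to $\int_0^tF$. By Gronwall's lemma, the solution of \eqref{e:gle} depends continuously on $\gamma$ and $\int_0^tF$ in the locally uniform topology. Both properties therefore pass to the limit.
\end{proof}

\begin{lemma}\label{l:energy}
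Under Assumptions~\ref{a:V} and~\ref{a:rho}, every solution of \eqref{e:gle} satisfies, for $T\ge1$,
$$
\|p\|^2\le C\big(T+|x(0)|^2+\|F\|^2\big).
$$
In case (C) the same bound holds for $\|q\|^2$.
\end{lemma}

\begin{proof}
Let $H(t)=\frac12|p(t)|^2+V(q(t))-\min V$ and $v_t=p\,1_{[0,t]}$. For $t\le T$ the energy balance reads
\begin{equation}\label{e:balance}
H(t)+\frac1{4\pi}\int|\hat\rho|^2|\hat v_t|^2\,d\omega=H(0)+\int_0^tF\cdot p\ \le\ \mathcal E:=H(0)+\|F\|\,\|p\| .
\end{equation}
Put $\mathcal Z=T+\mathcal E+\|F\|^2$. In case (C) we have $V(q)\ge c|q|^2-C$, so $|x(t)|^2\le C(1+\mathcal E)$ on $[0,T]$. Multiplying \eqref{e:gle} by $q$ and integrating, we get
$$
c_V\|q\|^2\le C_VT+\|p\|^2+C(1+\mathcal E)+\|q\|\big(\|F\|+\|\gamma\|_{L^1}\|p\|\big),
$$
and hence $\|q\|^2\le C(\mathcal Z+\|p\|^2)$. In case (P), $\nabla V$ is bounded. In both cases \eqref{e:gle} now gives
$$
\|\dot p\|^2\le C_2(\mathcal Z+\|p\|^2)
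$$
for some constant $C_2\ge1$.

We estimate $\hat v_T$ by \eqref{e:balance} for $|\omega|\le\Omega$. For $|\omega|>\Omega$ we use
$$
i\omega\,\hat v_T(\omega)=p(0)-e^{-i\omega T}p(T)+\int_0^T\dot p(t)\,e^{-i\omega t}dt .
$$
Plancherel's theorem yields
$$
\|p\|^2\le\frac{2\mathcal E}{\min_{|\omega|\le\Omega}|\hat\rho(\omega)|^2}+\frac{C\mathcal E}\Omega+\frac2{\Omega^2}\|\dot p\|^2 .
$$
With $\Omega^2=4C_2$ and Assumption~\ref{a:rho}(b), this gives $\|p\|^2\le C\mathcal Z$. Finally $H(0)\le C(1+|x(0)|^2)$, and the term $\|F\|\,\|p\|$ in $\mathcal Z$ is absorbed by Young's inequality.
\end{proof}

\section{Factorization of the Kernel}\label{app:factor}

The square root of the spectral density need not be analytic in any strip, since complex zeros may approach the real axis at infinity. We share these zeros between two factors, as in the Fej\'er--Riesz theorem.

\begin{lemma}\label{l:factor}
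Let $\gamma$ be as in Theorem~\ref{t:exp}(i). Then \eqref{e:auto} holds with a real $\rho\in L^2(\R)$ such that $r(t)\le Ce^{-ct}$ and $\hat\rho$ has no real zeros.
\end{lemma}

\begin{proof}
For some $a>0$, the function $\hat\gamma=2\pi R$ extends to a bounded holomorphic function on the strip $|\operatorname{Im}z|<2a$. It is positive and integrable on $\R$, and $\hat\gamma(\bar z)=\hat\gamma(-\bar z)=\overline{\hat\gamma(z)}$. Identify the strip with the unit disc through $z\mapsto\tanh(\pi z/8a)$. By F.~Riesz's theorem \cite[Ch.~2]{Dur70}, the zeros of a nonzero bounded holomorphic function define a Blaschke product, and the quotient by this product is bounded and has no zeros.

Let $b$ be the Blaschke product of the zeros of $\hat\gamma$ with $\operatorname{Im}z>0$, normalized by $b(0)>0$. By the symmetry of the zeros, $b(-\bar z)=\overline{b(z)}$, and $b^\#(z)=\overline{b(\bar z)}$ is the Blaschke product of the remaining zeros. The quotient $\hat\gamma/(bb^\#)$ is bounded and has no zeros, and on $\R$ it is positive and even. Let $g$ be its holomorphic square root which is positive on $\R$, and put $\hat\rho=bg$. Then $\hat\rho$ is bounded on the strip. On $\R$ it satisfies $|\hat\rho|^2=\hat\gamma>0$ and $\hat\rho(-\omega)=\overline{\hat\rho(\omega)}$. So $\rho$ is real and square integrable, and \eqref{e:auto} holds.

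Let $\alpha$ be a H\"older exponent of $\gamma$, and let $\psi_s$ be the centred Gaussian density with standard deviation $s\le1$. Since $\|\rho-\rho(\cdot+t)\|_{L^2}^2=2(\gamma(0)-\gamma(t))$, we have $\|\rho-\rho*\psi_s\|_{L^2}\le Cs^{\alpha/2}$. Applying Plancherel's theorem to $\hat\rho(z)e^{-s^2z^2/2}$ on the lines $\operatorname{Im}z=\pm a$ gives $\|e^{a|t|}(\rho*\psi_s)\|_{L^2}\le Cs^{-1/2}$. Thus
$$
r(t)\le C\big(s^{\alpha/2}+s^{-1/2}e^{-at}\big),
$$
and we take $s=e^{-at}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDN26} E. Baker, M.H. Duong and H.D. Nguyen. Asymptotic analysis for the generalized relativistic Langevin equation. arXiv:2603.15088.

\bibitem{Ber89} H. Berbee. Uniqueness of Gibbs measures and absorption probabilities. \emph{Ann. Probab.} 17 (1989), 1416--1431.

\bibitem{vdB93} J. van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152 (1993), 161--166.

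\bibitem{BKL02} J. Bricmont, A. Kupiainen and R. Lefevere. Exponential mixing of the 2D stochastic Navier--Stokes dynamics. \emph{Comm. Math. Phys.} 230 (2002), 87--132.

\bibitem{DFGW89} A. De Masi, P.A. Ferrari, S. Goldstein and W.D. Wick. An invariance principle for reversible Markov processes. Applications to random motions in random environments. \emph{J. Stat. Phys.} 55 (1989), 787--855.

\bibitem{DN23} M.H. Duong and H.D. Nguyen. Asymptotic analysis for the generalized Langevin equation with singular potentials. arXiv:2305.03637.

\bibitem{Dur70} P.L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{EMS01} W. E, J.C. Mattingly and Ya. Sinai. Gibbsian dynamics and ergodicity for the stochastically forced Navier--Stokes equation. \emph{Comm. Math. Phys.} 224 (2001), 83--106.

\bibitem{EPR99} J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet. Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures. \emph{Comm. Math. Phys.} 201 (1999), 657--697.

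\bibitem{ES88} R.G. Edwards and A.D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38 (1988), 2009--2012.

\bibitem{GK26} P. Gao and S. Kuksin. Long-time behaviour of dynamical systems driven by bounded mixing noises. arXiv:2607.05981.

\bibitem{GHMN20} N. Glatt-Holtz, D. Herzog, S. McKinley and H.D. Nguyen. The generalized Langevin equation with power-law memory in a nonlinear potential well. \emph{Nonlinearity} 33 (2020), 2820--2852.

\bibitem{Ham26} Y. Hamaguchi. Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations. arXiv:2603.03268.

\bibitem{HMN23} D.P. Herzog, J.C. Mattingly and H.D. Nguyen. Gibbsian dynamics and the generalized Langevin equation. \emph{Electron. J. Probab.} 28 (2023), 1--29.

\bibitem{JP97} V. Jak\v si\'c and C.-A. Pillet. Ergodic properties of the non-Markovian Langevin equation. \emph{Lett. Math. Phys.} 41 (1997), 49--57.

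\bibitem{JP98} V. Jak\v si\'c and C.-A. Pillet. Ergodic properties of classical dissipative systems I. \emph{Acta Math.} 181 (1998), 245--282.

\bibitem{Kon11} M. K\"onenberg. Return to equilibrium for an anharmonic oscillator coupled to a heat bath. arXiv:1101.1188.

\bibitem{KS00} S. Kuksin and A. Shirikyan. Stochastic dissipative PDEs and Gibbs measures. \emph{Comm. Math. Phys.} 213 (2000), 291--330.

\bibitem{KS25} S. Kuksin and A. Shirikyan. Mixing for dynamical systems driven by stationary noises. arXiv:2502.11699.

\bibitem{LL25} Q. Lang and J. Lu. Error analysis of generalized Langevin equations with approximated memory kernels. arXiv:2512.10256.

\bibitem{Maa84} H. Maassen. Return to thermal equilibrium by the solution of a quantum Langevin equation. \emph{J. Stat. Phys.} 34 (1984), 239--262.

\bibitem{OP11} M. Ottobre and G.A. Pavliotis. Asymptotic analysis for the generalized Langevin equation. \emph{Nonlinearity} 24 (2011), 1629--1653. arXiv:1003.4203.

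\bibitem{PSV21} G.A. Pavliotis, G. Stoltz and U. Vaes. Scaling limits for the generalized Langevin equation. \emph{J. Nonlinear Sci.} 31 (2021). arXiv:2007.16087.

\bibitem{Ped20} L. P\'ed\`eches. Exponential ergodicity for a class of non-Markovian stochastic processes. \emph{Braz. J. Probab. Stat.} 34 (2020), 658--684.

\bibitem{Ram74} R. Ramer. On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} 15 (1974), 166--187.

\bibitem{RBT02} L. Rey-Bellet and L.E. Thomas. Exponential convergence to non-equilibrium stationary states in classical statistical mechanics. \emph{Comm. Math. Phys.} 225 (2002), 305--329.

\bibitem{Rud91} W. Rudin. \emph{Functional Analysis}, second edition. McGraw-Hill, 1991.

\bibitem{Sim05} B. Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
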